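# A short proof of geometric convergence to the Quicksort distribution, with the exact rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fill and Janson proved that the iterates of the Quicksort transformation, started from any centred law of finite variance, converge geometrically to the limiting Quicksort law. The convergence holds uniformly for densities and in total variation, with error $O(r^n)$ for every $r>\sqrt{2/3}$. We give a short, self-contained proof that recovers all the explicit bounds in their theorem. It rests on a one-step inequality $I_{n+1}\le\frac12I_n+C(2/3)^n$ for the $L^1$ distance between characteristic functions, and it improves the rate for densities to $(2/3)^n$. We also determine the exact order of convergence in terms of the first moment at which the starting law differs from the limit.

## 1. Introduction

Let $U$ be uniform on $(0,1)$, and put
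$$g(u)=2u\ln u+2(1-u)\ln(1-u)+1 .$$
Given a real random variable $Z_0$, define
$$Z_{n+1}\overset{d}{=}UZ_n+(1-U)Z_n^*+g(U),$$
where $Z_n^*$ has the law of $Z_n$, and $U,Z_n,Z_n^*$ are independent.

The normalized number of comparisons made by Quicksort converges in law to a variable $Y$ (Régnier [9], Rösler [10]). The law of $Y$ is a fixed point of this recursion, with
$$\mathbf EY=0,\qquad \sigma^2:=\operatorname{Var}Y=7-\tfrac23\pi^2,\qquad 0.64<\sigma<0.65 .$$
These are the only facts about Quicksort that our main proof uses.

Write $F_n,F$ for the laws of $Z_n,Y$. Write $\phi_n,\phi$ for their characteristic functions and $f_n,f$ for their densities, whose existence is proved below. The Kolmogorov–Smirnov and total variation distances satisfy $d_{\rm KS}\le d_{\rm TV}$. Throughout,
$$\rho=\tfrac23,\qquad A=(\operatorname{Var}Z_0+\sigma^2)^{1/2}.$$

### The known result

**Theorem A** (Fill and Janson [4, Theorems 3.1, 3.2 and 3.5]). *For any $Z_0$ and $n\ge k+3$, the variable $Z_n$ has a $C^k$ density, and $\|f_n^{(k)}\|_\infty$ is bounded in terms of $k$ alone. Explicitly, $\|f_n\|_\infty\le16$ for $n\ge5$, and $\|f_n'\|_\infty\le2466$ for $n\ge6$.*

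*If $\mathbf EZ_0=0$ and $\operatorname{Var}Z_0<\infty$, then $\|f_n-f\|_\infty$ and $d_{\rm TV}(F_n,F)$ are $O(r^n)$ for every $r>\sqrt{2/3}$. Explicitly,*
$$\|f_n-f\|_\infty\le\frac A{2\pi}\Bigl(\frac{2c_p}A\Bigr)^{\frac2{p+1}}\frac{p+1}{p-1}\,\rho^{(\frac12-\frac1{p+1})n}\qquad(p>1,\ n>p+1),\tag{A1}$$
$$\|f_n-f\|_\infty\le2297A\,\rho^{5n/18}\qquad(n\ge5),\tag{A2}$$
$$\|f_n-f\|_\infty\le\frac{128A}{\pi}\,\rho^{n/2-3.7\sqrt n}\qquad(n\ge3),\tag{A3}$$
$$d_{\rm TV}(F_n,F)\le135An\,\rho^{n/2-3.7\sqrt n}\qquad(n\ge1).\tag{A4}$$
*Here $c_p$ is the least constant such that $|\phi_n(t)|\le c_p|t|^{-p}$ for all $Z_0$, all $t\neq0$ and all $n>p+1$.*

The proof in [4], parts of which are in [3], has four ingredients:

1. Rösler's contraction in the Wasserstein metric $d_2$.
2. A van der Corput estimate, followed by a bootstrap that gives decay of $\phi_n$ of every polynomial order $p$, with control on the growth of $c_p$.
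3. Interpolation between these two estimates at a frequency depending on $n$, followed by optimization in $p$.
4. For total variation, bounds on the moment generating function of $Y$.

I know of no later simplification or improvement of Theorem A. Among related results, Leckey [6] extended the smoothness argument to general fixed-point equations, and Zacharovas [11] proved that $f$ is real analytic. The rates in [1] and [8] concern a different sequence, the normalized comparison counts themselves.

### What is new

**Theorem 1.** *Let $M=43$.*

**(a)** *For any $Z_0$, $k\ge0$ and $n\ge k+3$, the variable $Z_n$ has a $C^k$ density, and*
$$\|f_n^{(k)}\|_\infty\le k!\,M^{k+1}/\pi .$$
*The same bound holds for $f$, for every $k$.*

**(b)** *If $\mathbf EZ_0=0$ and $\operatorname{Var}Z_0<\infty$, then for $n\ge3$,*
$$\|f_n-f\|_\infty\le1.1\cdot10^6A^2\rho^{\,n},\qquad d_{\rm TV}(F_n,F)\le2400A\rho^{\,n/2}.$$

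Section 2 contains the whole proof, and Section 3 checks that every assertion of Theorem A follows. For $Z_0=0$ and $n=100$, our bound on the density error is below $1.2\cdot10^{-12}$, compared with $0.0192$ in [4].

The simplification comes from applying the smoothing effect of the recursion to the *difference* $\phi_n-\phi$, rather than to $\phi_n$ and $\phi$ separately. The error at high frequencies is then at most half of the previous total error. So a single fixed cutoff suffices, and the only regularity needed is a bound on $\int|\phi_n|$. Couplings, decay of arbitrary order, optimization in $p$ and moment generating functions are not needed.

The same idea gives the exact rate. We prove this in Section 4, which is not needed for Theorem A.

**Theorem 2.** *Let $\ell\ge1$ be an integer and put $\lambda=2/(\ell+1)$. Suppose that $\mathbf E|Z_0|^\ell<\infty$ and that $\mathbf EZ_0^j=\mathbf EY^j$ for $1\le j<\ell$. Then*
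$$\|f_n-f\|_\infty,\qquad d_{\rm TV}(F_n,F),\qquad d_{\rm KS}(F_n,F)$$
*are all $O(\lambda^n)$. If $\mathbf EZ_0^\ell\ne\mathbf EY^\ell$, they are all $\Theta(\lambda^n)$, and the Wasserstein distances satisfy $d_2(F_n,F)\ge d_1(F_n,F)=\Omega(\lambda^n)$.*

In particular, the three distances have exact order $(2/3)^n$ whenever $Z_0$ is centred with finite variance different from $\sigma^2$.

The lower bounds in [4, Sections 7 and 8] assume that all moments of $Z_0$ are finite. They give $\Omega(r^n)$ for every $r<\lambda$ in the three distances, and for every $r<\lambda^{\ell/2}$ in $d_2$. For $d_2$ with $\ell\le2$, that paper also obtains the endpoint and removes the moment assumption. We do not treat its separate results on moment generating functions or its upper bounds in $d_p$.

### Sources of the ideas

Identity (1) below, the use of $g''\ge8$, and the beta integral in Step 1 come from [3, 4]. The half-period shift in Step 1 is the classical device from the Riemann–Lebesgue lemma. Estimate (6) is contraction in the Fourier metric of Gabetta, Toscani and Wennberg [5]; see [2] for such an argument for a smoothing transform. Estimate (9) is contraction in a Zolotarev-type metric, as used for Quicksort in [8]. Inequality (7) has the form of a Lasota–Yorke inequality [7].

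## 2. Proof of Theorem 1

Put $\delta_n=\phi_n-\phi$. By conjugate symmetry we need only consider $t>0$. Integrals without limits are over $(0,\infty)$. We write $(a*b)(t)=\int_0^ta(s)b(t-s)\,ds$, so that $\int a*b=\int a\int b$ for $a,b\ge0$.

Conditioning on $U$ gives
$$\phi_{n+1}(t)=\int_0^1\phi_n(ut)\,\phi_n((1-u)t)\,e^{itg(u)}\,du,\tag{1}$$
and the same identity holds with $\phi$ throughout. Hence
$$\delta_{n+1}(t)=\int_0^1\delta_n(ut)\,(\phi_n+\phi)((1-u)t)\,e^{itg(u)}\,du,\tag{2}$$
because the two cross terms cancel under $u\mapsto1-u$. Taking absolute values and substituting $s=ut$, we obtain
$$t|\phi_{n+1}|\le|\phi_n|*|\phi_n|,\qquad t|\delta_{n+1}|\le|\delta_n|*(|\phi_n|+|\phi|).\tag{3}$$

Steps 1 and 2 hold for arbitrary $Z_0$. Taking $Z_0=Y$ shows that their conclusions also hold for $\phi$ and $f$.

### Step 1. A bound on $\int|\phi_n|$

Fix $y,z\in\mathbb R$ and let $h(u)=uy+(1-u)z+g(u)$. Then $h''(u)=2/(u(1-u))\ge8$, and $h'$ runs from $-\infty$ to $\infty$. So $h$ has an interior minimum $x_0=h(u_0)$, and
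$$h(u)\ge x_0+4(u-u_0)^2 .$$

The variable $h(U)$ has density $q(x)=\sum_{u:\,h(u)=x}1/|h'(u)|$. This vanishes for $x<x_0$. It is nonincreasing for $x>x_0$, because on each side of $u_0$ the quantity $|h'|$ increases with $h$. Thus for $\eta>0$, the positive part of $q(x)-q(x-\eta)$ equals $q(x)$ on $(x_0,x_0+\eta)$ and vanishes almost everywhere else. Therefore
$$\int_{\mathbb R}|q(x)-q(x-\eta)|\,dx=2\,\mathbf P\bigl(h(U)\le x_0+\eta\bigr)\le2\sqrt\eta .$$

For $n\ge1$, the law of $Z_n$ is a mixture of such laws. So it has a density, and
$$\int_{\mathbb R}|f_n(x)-f_n(x-\eta)|\,dx\le2\sqrt\eta\qquad(n\ge1).\tag{4}$$
For $\eta=\pi/t$, the Fourier transform of $f_n(x)-f_n(x-\eta)$ at $t$ is $2\phi_n(t)$. Hence $|\phi_n(t)|\le\sqrt{\pi/t}$ for $n\ge1$. By (1),
$$|\phi_n(t)|\le\frac\pi t\int_0^1\frac{du}{\sqrt{u(1-u)}}=\frac{\pi^2}t\qquad(n\ge2).$$

For $n\ge2$, (3) and Hilbert's inequality now give
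$$\int|\phi_{n+1}|\le\iint\frac{|\phi_n(s)||\phi_n(v)|}{s+v}\,ds\,dv\le\pi\int|\phi_n|^2\le\pi\int\min\Bigl(1,\frac\pi t,\frac{\pi^4}{t^2}\Bigr)dt .$$
(Hilbert's inequality is the middle step. It follows from $2ab\le a^2\sqrt{s/v}+b^2\sqrt{v/s}$ and $\int\sqrt{s/v}\,(s+v)^{-1}dv=\pi$.) Splitting at $t=\pi$ and $t=\pi^3$ shows that the right side equals $2\pi^2(1+\ln\pi)<43$. Thus
$$\int|\phi_n|\le M\quad(n\ge3),\qquad\int|\phi|\le M.\tag{5}$$

### Step 2. Smoothness

We claim that $m_{k,n}:=\int t^k|\phi_n(t)|\,dt\le k!\,M^{k+1}$ for $n\ge k+3$. The case $k=0$ is (5). By (3), the binomial theorem and induction on $k$,
$$m_{k+1,n+1}\le\sum_{j=0}^k\binom kj m_{j,n}\,m_{k-j,n}\le(k+1)!\,M^{k+2}\qquad(n\ge k+3).$$
This proves the claim, and Fourier inversion gives (a).

### Step 3. Convergence

Now let $Z_0$ be centred with finite variance. Since $|e^{ix}-1-ix|\le x^2/2$, we have $|\delta_0(t)|\le A^2t^2/2$. By (2), $|\delta_{n+1}(t)|\le2\int_0^1|\delta_n(ut)|\,du$. Since $2\int_0^1u^2\,du=\rho$, induction gives
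$$|\delta_n(t)|\le\tfrac12A^2\rho^nt^2\qquad(n\ge0).\tag{6}$$

Put $I_n=\int|\delta_n|$, $T=4M$ and $K=\frac23A^2T^3$. Use (6) for $t\le T$, and use (3) and (5) for $t>T$. For $n\ge3$ this gives
$$\boxed{\;I_{n+1}\le\frac{A^2T^3}6\rho^{n+1}+\frac{2M}T\,I_n=\frac K4\rho^{n+1}+\frac12I_n\;}\tag{7}$$
We have $I_3\le2M\le K\rho^3$, since $A\ge\sigma$. If $I_n\le K\rho^n$, then (7) gives $I_{n+1}\le(\frac14+\frac34)K\rho^{n+1}$. By induction and Fourier inversion, for all $n\ge3$,
$$\varepsilon_n:=\|f_n-f\|_\infty\le\frac{I_n}\pi\le\frac K\pi\rho^n\le1.1\cdot10^6A^2\rho^n .$$

Finally, for any $R>0$, Markov's inequality gives
$$d_{\rm TV}(F_n,F)=\int_{\mathbb R}(f-f_n)^+\le2R\varepsilon_n+\mathbf P(|Y|>R)\le2R\varepsilon_n+\frac\sigma R .$$
The infimum over $R$ is $\sqrt{8\sigma\varepsilon_n}\le2400A\rho^{n/2}$. This proves (b). ∎

## 3. Theorem A follows, with its constants

The regularity statements follow from Theorem 1(a), since $M/\pi<14$ and $M^2/\pi<589$. The $O(r^n)$ statements follow from Theorem 1(b). It remains to check the four displayed bounds.

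**Bounds (A2)–(A4).** For $n\ge3$ both $f_n$ and $f$ take values in $[0,14]$, so $\varepsilon_n\le14$.

For $1\le n\le9$ we have $\rho^{5n/18}>\frac13$ and $n/2<3.7\sqrt n$. Since $A>0.64$, the right sides of (A2)–(A4) all exceed $14$. So the three bounds hold for $n\le 9$ in their stated ranges.

For $n\ge10$ we have $\rho^{-2n/9}>2$ and $\rho^{-3.7\sqrt n}>100$, so all three right sides exceed $4000A\rho^{n/2}$. On the other hand, $d_{\rm TV}(F_n,F)\le2400A\rho^{n/2}$, and the geometric mean of our two bounds on $\varepsilon_n$ gives
$$\varepsilon_n\le\bigl(14\cdot1.1\cdot10^6A^2\rho^n\bigr)^{1/2}<4000A\rho^{n/2}.$$

**Bound (A1).** Theorem 1 supersedes this bound for large $n$, but it is also quick to recover exactly. Put $D=A\rho^{n/2}$. The geometric mean of (6) and $|\delta_n|\le2$ gives $|\delta_n(t)|\le Dt$. Hence, for $p>1$ and $n>p+1$,
$$\varepsilon_n\le\frac1\pi\int\min(Dt,\,2c_pt^{-p})\,dt=\frac D{2\pi}\Bigl(\frac{2c_p}D\Bigr)^{\frac2{p+1}}\frac{p+1}{p-1},$$
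which is (A1).

For completeness we check that $c_p$ is finite. Let $B_n(p)=\sup_{Z_0,\,t>0}t^p|\phi_n(t)|$, which is nonincreasing in $n$. For $0\le p<2$, inserting $|\phi_2(t)|\le(\pi^2/t)^{p/2}$ into (1) gives $B_3(p)<\infty$. In the first convolution in (3), one of the two arguments is at least $t/2$. So (5) gives $B_{n+1}(p+1)\le2^{p+1}MB_n(p)$ for $n\ge3$ and $p\ge0$. By induction, $B_n(p)<\infty$ whenever $p>1$ and $n>p+1$.

This completes the proof of Theorem A. ∎

## 4. The exact rate: proof of Theorem 2

Here we also use Rösler's theorem [10] that $\mathbf Ee^{sY}<\infty$ for all real $s$. Thus $Y$ has finite moments of all orders. It is also determined by them, so the lower bounds of Theorem 2 apply, for some $\ell$, to every $F_0\ne F$ with finite moments of all orders. Put
$$a=\frac{\mathbf E|Z_0|^\ell+\mathbf E|Y|^\ell}{\ell!},\qquad b=\frac{\mathbf EZ_0^\ell-\mathbf EY^\ell}{\ell!}.$$

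### Upper bound for densities

Taylor's formula gives $|\delta_0(t)|\le at^\ell$. Since $2\int_0^1u^\ell\,du=\lambda$, the argument for (6) gives $|\delta_n(t)|\le a\lambda^nt^\ell$. With the cutoff $T=4M/\lambda$, the argument for (7) gives
$$I_{n+1}\le\tfrac\lambda2I_n+O(\lambda^n)\qquad(n\ge3).$$
Hence $I_n/\lambda^n$ is bounded, and $\|f_n-f\|_\infty=O(\lambda^n)$.

### Upper bound for total variation

For a bounded Borel function $\psi$, write $\mu_n(\psi)=\mathbf E\psi(Z_n)-\mathbf E\psi(Y)$. Let $W_n$ have law $\frac12(F_n+F)$. The cancellation that proved (2) also gives
$$\mu_{n+1}(\psi)=2\int_0^1\mu_n(\psi_{n,u})\,du,\qquad\psi_{n,u}(y):=\mathbf E\,\psi\bigl(uy+(1-u)W_n+g(u)\bigr).\tag{8}$$

Suppose first that $\psi$ is smooth, and that it and each of its derivatives are bounded. Taylor's formula gives $|\mu_0(\psi)|\le a\|\psi^{(\ell)}\|_\infty$. The function $\psi_{n,u}$ lies in the same class, and $\|\psi_{n,u}^{(\ell)}\|_\infty\le u^\ell\|\psi^{(\ell)}\|_\infty$. By (8) and induction,
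$$|\mu_n(\psi)|\le a\lambda^n\|\psi^{(\ell)}\|_\infty.\tag{9}$$

Now fix $\eta=(\lambda/16)^2$ and a smooth probability density $J$ supported in $[0,\eta]$. Given any Borel function $\psi$ with $|\psi|\le1$, write
$$\psi=\tilde\psi+\chi,\qquad\tilde\psi(x)=\int\psi(x+s)J(s)\,ds .$$
By (9), $|\mu_{n+1}(\tilde\psi)|\le a\lambda^{n+1}\|J^{(\ell)}\|_1$.

For $n\ge1$ the density of $W_n$ satisfies (4). Shifting the argument of $\psi$ in (8) by $s$ amounts to shifting $W_n$ by $s/(1-u)$. Hence $\|\chi_{n,u}\|_\infty\le2\sqrt{\eta/(1-u)}$, and (8) gives
$$|\mu_{n+1}(\chi)|\le8\sqrt\eta\,\|f_n-f\|_1=\tfrac\lambda2\|f_n-f\|_1 .$$
Taking the supremum over $\psi$, we obtain
$$\|f_{n+1}-f\|_1\le\tfrac\lambda2\|f_n-f\|_1+a\lambda^{n+1}\|J^{(\ell)}\|_1 .$$
Therefore $d_{\rm KS}(F_n,F)\le d_{\rm TV}(F_n,F)=\frac12\|f_n-f\|_1=O(\lambda^n)$.

### Lower bounds

Assume $b\ne0$. For $t>0$ put
$$Q_n(t)=\frac{\delta_n(t)}{\lambda^n(it)^\ell}.$$
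Then $|Q_n|\le a$, and $Q_0(t)\to b$ as $t\downarrow0$. Identity (2) becomes
$$Q_{n+1}(t)=(\ell+1)\int_0^1u^\ell\,Q_n(ut)\,\kappa_n(u,t)\,du,$$
where
$$\kappa_n(u,t)=\bigl(\phi+\tfrac12\delta_n\bigr)((1-u)t)\,e^{itg(u)} .$$

We have $|g|\le1$. For $0<s\le1$ we also have $|\phi(s)-1|\le\sigma s$ and $|\delta_n(s)|\le as$. So for $0<t\le1$ we get $|\kappa_n(u,t)-1|\le Lt$, where $L=1+\sigma+a$. Consequently,
$$|Q_{n+1}(t)-b|\le(\ell+1)\int_0^1u^\ell\,|Q_n(ut)-b|\,du+aLt .\tag{10}$$

Put $C=(\ell+2)aL$. Choose $\tau\in(0,1]$ so that $C\tau\le|b|/4$ and $|Q_0-b|\le|b|/4$ on $(0,\tau]$. Since $\frac{\ell+1}{\ell+2}C+aL=C$, induction using (10) gives
$$|Q_n(t)-b|\le\frac{|b|}4+Ct\le\frac{|b|}2\qquad(0<t\le\tau,\ n\ge0).$$

Fix a smooth function $w\ge0$, not identically zero, with compact support in $(0,\tau)$. Then $\psi(x)=\int e^{itx}w(t)\,dt$ is a Schwartz function, and
$$|\mu_n(\psi)|=\lambda^n\Bigl|\int t^\ell w(t)\,Q_n(t)\,dt\Bigr|\ge\lambda^n\,\frac{|b|}2\int t^\ell w(t)\,dt .$$
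On the other hand, $|\mu_n(\psi)|$ is bounded by each of
$$\|\psi\|_1\,\|f_n-f\|_\infty,\qquad\|\psi'\|_1\,d_{\rm KS}(F_n,F),\qquad\|\psi'\|_\infty\,d_1(F_n,F).$$
The second bound follows by integration by parts. The third follows from the definition of $d_1(F_n,F)$ as the infimum of $\mathbf E|Z_n-Y|$ over couplings.

Since $\psi$ does not depend on $n$, these three distances are $\Omega(\lambda^n)$. So are $d_{\rm TV}\ge d_{\rm KS}$ and $d_2\ge d_1$. ∎
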